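\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the scaling limit theorem for\\[4pt]
Galton--Watson processes in varying environments}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textit{Abstract}: We give a short proof of the theorem of Fang, Li
and Liu on the convergence of rescaled Galton--Watson processes in varying
environments to a continuous-state branching process in varying environments.
The iteration of generating functions is treated as an Euler scheme for the
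limiting backward equation. A single induction gives the bounds, the uniform
convergence and an error estimate for the discrete cumulants. Tightness in
the Skorokhod space then follows by an elementary exit-time argument.

\medskip
\noindent\textit{Key words and phrases}: Galton--Watson processes; varying
environments; cumulant semigroup; Euler scheme; tightness.
\end{quote}

\section{Introduction}

Consider a population in which individuals reproduce independently, and those
of generation $n$ have offspring generating function $g_n$. The generation
sizes $\{Z(n):n\ge0\}$ form a \textit{Galton--Watson process in varying
environments} (GWVE process). This is a Markov chain with
\[
\E\big[z^{Z(n)}\,\big|\,Z(m)\big]=g_{m,n}(z)^{Z(m)},\qquad
g_{m,n}:=g_m\circ\cdots\circ g_{n-1},\qquad m\le n,
\]
where an empty composition is the identity. For the long-time behaviour of
such chains, see Lindvall (1974) and Kersting (2020).

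Scaling limits in a constant environment go back to Feller (1951), Lamperti
(1967) and Grimvall (1974). In varying environments, Bansaye and Simatos
(2015) obtained a limit theorem that allows infinite variances and fixed
times of discontinuity, under assumptions on a triplet of characteristics.
The limits are \textit{continuous-state branching processes in varying
environments} (CBVE processes), which were constructed in general by Fang and
Li (2022). Fang, Li and Liu (2022), referred to below as FLL, proved weak
convergence to a given CBVE process under a condition (A) on the generating
functions. They also constructed sequences satisfying (A), a separate result
that is neither used nor reproved here.

The proof in FLL first bounds the discrete cumulants $v_k$ away from zero,
since the branching mechanism need not be Lipschitz there. This requires a
decomposition of $v_k$ with four remainder terms and a comparison with a
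perturbed linear equation. Convergence of $v_k$ is proved afterwards.
Tightness is obtained by dominating the remainders by increments of
increasing functions and applying the criterion of Bansaye, Kurtz and Simatos
(2016).

We prove the same theorem without these steps. In the variable $k(1-z)$,
condition (A) says that the iteration of the generating functions is an Euler
scheme whose local errors have a vanishing sum. We compare this scheme
directly with the limit $v$. The induction that bounds the error also keeps
the scheme away from zero, so no preliminary estimate of $v_k$ is needed. The
bounds for $v$ itself come from concavity and a single solution of the
backward equation. Tightness is deduced from the uniform convergence of $v_k$
alone. We quote only the existence of the limit process, which the statement
presupposes, and textbook facts on weak convergence.

Several ingredients are borrowed. The splitting of each time step into an
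open interval and its endpoint is built into the condition of FLL. The error
propagation is the classical convergence proof for one-step methods; see
Hairer, N{\o}rsett and Wanner (1993, Section~II.3), and Fern\'andez and Tojo
(2020) for numerical schemes for Stieltjes equations. Expressing second
moments of increments through the cumulants at $\lambda=1,2$ is due to
Bansaye and Simatos (2015). Our tightness lemma is a variant of the criterion
of Bansaye, Kurtz and Simatos (2016), proved here by the exit-time method
familiar from Gikhman and Skorokhod (1974).

Section~2 states the results. Section~3 estimates one step of the scheme,
Section~4 contains the tightness lemma, and Section~5 completes the proofs.

\section{Preliminaries and main results}

Fix a nondecreasing c\`adl\`ag function $\gamma$ on $[0,\infty)$ with
$\gamma(0)=0$. Its Stieltjes measure is also denoted by $\gamma$, and
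$\gamma(r,t]$ and $\gamma(r,t)$ are the masses of the indicated intervals.
Let $b_1$ and $c\ge0$ be bounded Borel functions, and let
$(1\wedge z^2)m(s,\dd z)$ be a bounded kernel from $[0,\infty)$ to
$(0,\infty)$. The branching mechanism is
\[
\phi(s,\lambda)=b_1(s)\lambda+c(s)\lambda^2
+\int_0^\infty\big(\ee^{-\lambda z}-1+\lambda z\mathbf{1}_{\{z\le1\}}\big)
m(s,\dd z).
\]
The parameters are assumed \textit{admissible}: at each atom $s$ of $\gamma$,
\[
c(s)=0,\qquad
\delta(s):=\Big[b_1(s)+\int_{(0,1]}z\,m(s,\dd z)\Big]\gamma(\{s\})\le1,
\]
and $m(s,(1,\infty))>0$ if $b_1(s)\gamma(\{s\})=1$.

The limit process is defined by the following result of Fang and Li (2022,
Theorems~1.1 and~1.3). For $t\ge0$ and $\lambda>0$, the equation
\begin{equation}\label{back}
v(r,t;\lambda)=\lambda-\int_{(r,t]}\phi\big(s,v(s,t;\lambda)\big)\gamma(\dd s),
\qquad 0\le r\le t,
\end{equation}
has a unique bounded, strictly positive solution. Moreover, the formula
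\begin{equation}\label{Q}
\int_{[0,\infty]}\ee^{-\lambda y}Q_{r,t}(x,\dd y)=\ee^{-xv(r,t;\lambda)},
\qquad x\in[0,\infty],\ \lambda>0,
\end{equation}
with $\ee^{-\infty}=0$, defines the transition semigroup of a c\`adl\`ag
Markov process $X$ in $[0,\infty]$. We give $[0,\infty]$ the compact metric
$d(x,y)=|\ee^{-x}-\ee^{-y}|$, and write $D[0,\infty)$ for the corresponding
space of c\`adl\`ag paths with the Skorokhod topology.

For each $k\ge1$ let $Z_k$ be a GWVE process with generating functions
$\{g_{k,n}:n\ge0\}$ and compositions $g_{k,m,n}$. Given positive constants
$\beta_k\to\infty$, put
\[
\gamma_k(t)=\lfloor\beta_k\gamma(t)\rfloor,\qquad
X_k(t)=k^{-1}Z_k(\gamma_k(t)),
\]
and
\[
v_k(r,t;\lambda)=-k\log g_{k,\gamma_k(r),\gamma_k(t)}(\ee^{-\lambda/k}).
\]
Then $X_k$ is a Markov process, and in its natural filtration $(\F^k_r)$,
\begin{equation}\label{lap}
\E\big[\ee^{-\lambda X_k(t)}\,\big|\,\F^k_r\big]
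=\ee^{-X_k(r)v_k(r,t;\lambda)},\qquad r\le t.
\end{equation}

To state the hypothesis, let $t_0=0$ and let $t_1<t_2<\cdots$ be the jump
times of $\gamma_k$. There are finitely many in each bounded interval. Their
dependence on $k$ is suppressed, as is that of the next objects. Define sets
$A_j$ and generating functions $h_j$ by
\begin{align*}
A_{2i-1}&=(t_{i-1},t_i), & h_{2i-1}&=g_{k,\gamma_k(t_{i-1})},\\
A_{2i}&=\{t_i\}, & h_{2i}&=g_{k,\gamma_k(t_{i-1})+1,\gamma_k(t_i)}.
\end{align*}
Thus $h_{2i-1}\circ h_{2i}=g_{k,\gamma_k(t_{i-1}),\gamma_k(t_i)}$. In the
variable $x=k(1-z)$, the function $h_j$ becomes the map
$G_j(x)=k[1-h_j(1-x/k)]$ of $[0,k]$ into itself. Define its local error $R_j$
by
\begin{equation}\label{euler}
G_j(x)=x-\int_{A_j}\phi(s,x)\gamma(\dd s)-R_j(x).
\end{equation}
The functions $R_{2i-1}$ and $R_{2i}$ are exactly the $I_{k,t_i,1}$ and
$I_{k,t_i,2}$ of FLL, whose condition reads as follows.

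\begin{itemize}
\item[(A)] For every $M>0$ there are nonnegative, nondecreasing c\`adl\`ag
functions $F_k$, tending to $0$ pointwise, such that for $k\ge M$,
$0\le r\le t$ and every choice of $\lambda_i\in[0,M]$,
\[
\sum_{i:\,r<t_i\le t}\big(|R_{2i-1}(\lambda_i)|+|R_{2i}(\lambda_i)|\big)
\le F_k(t)-F_k(r).
\]
\end{itemize}
The $\lambda_i$ can be chosen separately for each $i$, so (A) gives, for all
$T$ and $M$,
\begin{equation}\label{rho}
\rho_k(T,M):=\sum_{i:\,0<t_i\le T}
\Big(\sup_{[0,M]}|R_{2i-1}|+\sup_{[0,M]}|R_{2i}|\Big)
\le2F_k(T)\longrightarrow0.
\end{equation}
This is the only way in which (A) is used.

\begin{theorem}\label{cum}
Assume {\rm(A)}, and let $T>0$ and $0<a<b$. There are constants $0<l\le U$
and $C$ such that, for all large $k$, all $0\le r\le t\le T$ and all
$\lambda\in[a,b]$, we have $l/2\le v_k(r,t;\lambda)\le2U$ and
\[
|v_k(r,t;\lambda)-v(r,t;\lambda)|
\le C\big[\rho_k(T,2U)+k^{-1}+\beta_k^{-1}\big].
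\]
In particular, $v_k\to v$ uniformly on this set.
\end{theorem}

\begin{theorem}[Fang, Li and Liu]\label{main}
Assume {\rm(A)}, and let $X_k(0)\to X(0)$ in distribution on $[0,\infty]$.
Then $\{X_k\}$ is tight in $D[0,\infty)$, and $X_k\to X$ in distribution on
$D[0,\infty)$.
\end{theorem}

Theorem~\ref{cum} contains Theorems~2.2 and~2.3 of FLL and adds the error
estimate. Theorem~\ref{main} is their main result, Theorem~2.5.

\section{Approximation of the cumulant semigroup}

Fix $T>0$ and $0<a<b$. Fang and Li (2022) obtain explicit bounds for $v$ by
comparison with a linear equation. We need only the following statement,
which has a shorter proof.

\begin{lemma}\label{bounds}
There are $0<l\le U<\infty$ such that $l\le v(r,t;\lambda)\le U$ for
$0\le r\le t\le T$ and $\lambda\in[a,b]$.
\end{lemma}

\begin{proof}
The function $f(s)=v(s,T;1)$ is c\`adl\`ag and strictly positive on $[0,T]$.
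By \eqref{back} it can jump only at an atom $s$ of $\gamma$, where
\[
f(s-)=[1-\delta(s)]f(s)
+\gamma(\{s\})\int_0^\infty\big(1-\ee^{-f(s)z}\big)m(s,\dd z).
\]
Both terms are nonnegative. If both vanished, we would have $m(s,\cdot)=0$
and $b_1(s)\gamma(\{s\})=1$, which is not admissible. So the left limits of
$f$ are also strictly positive, and compactness gives $0<p\le f\le q<\infty$
for some constants $p$ and $q$.

By \eqref{Q} and H\"older's inequality, the positive function
$\lambda\mapsto v(r,t;\lambda)$ is nondecreasing and concave. Hence
$v(r,t;\lambda)/\lambda$ is nonincreasing. The semigroup property gives
$v(r,t;f(t))=f(r)$, so $v(r,t;\lambda)$ lies between $f(r)$ and
$\lambda f(r)/f(t)$. Take $l=p\min(1,a/q)$ and $U=q\max(1,b/p)$.
\end{proof}

The integrand in the definition of $\phi$ and its $\lambda$-derivative are
bounded in absolute value by $(1+\lambda^2)(1\wedge z^2)$ and
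$(\lambda+\lambda^{-1})(1\wedge z^2)$, respectively. So there is a constant
$L$ such that
\begin{equation}\label{lip}
|\phi(s,x)|\le L,\quad |\phi(s,x)-\phi(s,x')|\le L|x-x'|,
\qquad s\ge0,\ x,x'\in[l/2,2U].
\end{equation}

Now fix $t\le T$ and $\lambda\in[a,b]$, and write $y(s)=v(s,t;\lambda)$. By
\eqref{back}, \eqref{lip} and the definition of $\gamma_k$,
\begin{equation}\label{flat}
|y(s)-y(r)|\le L\gamma(r,s]\le L/\beta_k
\qquad\text{if } r\le s\le t \text{ and } \gamma_k(r)=\gamma_k(s).
\end{equation}
Let $n$ be the largest index with $t_n\le t$. Define
$y_0,\dots,y_{2n}\in[l,U]$ by $y_{2i}=y(t_i)$ and $y_{2i-1}=y(t_i-)$.

\begin{lemma}\label{step}
For $k\ge2U$, $1\le j\le2n$ and $x\in[l/2,2U]$,
\[
|G_j(x)-y_{j-1}|\le\big[1+L\gamma(A_j)\big]|x-y_j|
+L^2\gamma(A_j)/\beta_k+|R_j(x)|.
\]
\end{lemma}

\begin{proof}
For both odd and even $j$, equation \eqref{back} gives
\[
y_{j-1}=y_j-\int_{A_j}\phi(s,y(s))\gamma(\dd s).
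\]
Also $|y(s)-y_j|\le L/\beta_k$ for $s\in A_j$. This follows from \eqref{flat}
when $j$ is odd, and $y(s)=y_j$ when $j$ is even. Thus
$|\phi(s,x)-\phi(s,y(s))|\le L|x-y_j|+L^2/\beta_k$ on $A_j$. Subtracting the
last display from \eqref{euler} proves the lemma.
\end{proof}

\section{A tightness lemma}

Let $(E,d)$ be a compact metric space. For a c\`adl\`ag path $Y$ in $E$, the
modulus $w'(Y,\theta,T)$ is the infimum of the largest oscillation of $Y$ on
the intervals $[u_{i-1},u_i)$, taken over all partitions
$0=u_0<\cdots<u_{N-1}<T\le u_N$ whose intervals are longer than $\theta$. We
use two standard facts from Ethier and Kurtz (1986, Chapter~3, Corollary~7.4
and Theorem~7.8). First, a sequence of c\`adl\`ag processes $Y_k$ in $E$ is
tight if
\begin{equation}\label{crit}
\lim_{\theta\to0}\limsup_{k\to\infty}
\PP\big(w'(Y_k,\theta,T)>\varepsilon\big)=0
\qquad\text{for all } T,\varepsilon>0.
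\end{equation}
Second, tightness and convergence of the finite-dimensional distributions to
those of a c\`adl\`ag process imply convergence in distribution.

\begin{lemma}\label{tight}
For each $k$, let $Y_k$ be a c\`adl\`ag process in $E$, adapted to
$(\F^k_r)$, that is constant between the points of a deterministic, locally
finite set of times. Suppose that for every $T>0$ there are constants $C$ and
$\epsilon_k\to0$ such that, for all large $k$,
\begin{equation}\label{mom}
\E\big[d(Y_k(r),Y_k(t))^2\,\big|\,\F^k_r\big]\le C\gamma(r,t]+\epsilon_k,
\qquad 0\le r\le t\le T.
\end{equation}
Then $\{Y_k\}$ is tight.
\end{lemma}

\begin{proof}
Fix $T,\varepsilon>0$ and let
$\tau(r)=\inf\{s>r:d(Y_k(r),Y_k(s))>\varepsilon\}$, with
$\tau(\infty)=\infty$. For $r\le u\le T$, the stopping time
$\sigma=\tau(r)\wedge u$ takes finitely many values, and
\[
\varepsilon^2\mathbf{1}_{\{\tau(r)\le u\}}
\le2d(Y_k(r),Y_k(u))^2+2d(Y_k(\sigma),Y_k(u))^2.
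\]
Apply \eqref{mom} at $r$ and at each value of $\sigma$, and then let
$u\uparrow t$. For $r<t\le T$ this gives
\begin{equation}\label{exit}
\PP\big(\tau(r)<t\,\big|\,\F^k_r\big)\le
p_k(r,t):=4\varepsilon^{-2}\big[C\gamma(r,t)+\epsilon_k\big].
\end{equation}
Note that only the mass of the open interval appears.

Given $\eta>0$, choose $0=s_0<\cdots<s_N=T$ with
$\gamma(s_{j-1},s_j)\le\eta$ for all $j$. This is possible because $\gamma$
is c\`adl\`ag. Let $0<\theta<\min_j(s_j-s_{j-1})$. Call an interval
$[r,t)=[s_{j-1},s_j)$ \textit{bad} if
\[
\tau(\tau(r))<t,\qquad\text{or}\qquad\tau(r)<r+\theta,
\qquad\text{or}\qquad\tau(t-\theta)<t.
\]
By \eqref{exit}, used twice for the first event by conditioning on the value
of $\tau(r)$, the interval is bad with probability at most
\begin{equation}\label{bad}
p_k(r,t)^2+p_k(r,r+\theta)+p_k(t-\theta,t).
\end{equation}

Suppose that $[r,t)$ is not bad. If $\tau(r)\le t-\theta$, cut it at
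$\tau(r)$. Both pieces have length at least $\theta$, and $Y_k$ oscillates by
at most $2\varepsilon$ on each. If $\tau(r)>t-\theta$, leave it uncut. The
path then stays within $\varepsilon$ of $Y_k(r)$ on $[r,t-\theta]$ and within
$\varepsilon$ of $Y_k(t-\theta)$ on $[t-\theta,t)$, so it oscillates by at
most $3\varepsilon$. Hence $w'(Y_k,\theta/2,T)\le3\varepsilon$ if no interval
is bad.

The last two terms of \eqref{bad} vanish as $k\to\infty$ and then
$\theta\to0$. Summing over the $N$ intervals, we get
\[
\lim_{\theta\to0}\limsup_{k\to\infty}
\PP\big(w'(Y_k,\theta/2,T)>3\varepsilon\big)
\le\frac{16C^2}{\varepsilon^4}\sum_{j=1}^N\gamma(s_{j-1},s_j)^2
\le\frac{16C^2}{\varepsilon^4}\,\eta\,\gamma(T).
\]
Since $\eta$ is arbitrary, \eqref{crit} follows.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{cum}]
We keep the notation of Section~3. Put $x_{2n}=k(1-\ee^{-\lambda/k})$ and
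$x_{j-1}=G_j(x_j)$ for $j=2n,\dots,1$. Composing the $h_j$ shows that
\begin{equation}\label{xv}
v_k(t_i,t;\lambda)=-k\log(1-x_{2i}/k),\qquad 0\le i\le n.
\end{equation}
Since $y(t)=\lambda$, we have $|x_{2n}-y_{2n}|\le b^2/k+L/\beta_k$ by
\eqref{flat}. Set
\[
\eta_k=\ee^{L\gamma(T)}\Big[\frac{b^2}{k}+\frac{L+L^2\gamma(T)}{\beta_k}
+\rho_k(T,2U)\Big].
\]
This does not depend on $t$ or $\lambda$, and it tends to $0$ by \eqref{rho}.
Take $k\ge4U$ so large that $\eta_k\le l/2$.

We show by downward induction that $|x_j-y_j|\le\eta_k$ for $0\le j\le2n$.
Suppose that this holds for all indices $i>j$. Then $x_i\in[l/2,2U]$ for
those indices, so Lemma~\ref{step} applies to each of them. Iterating it
gives
\[
|x_j-y_j|\le\prod_{i=j+1}^{2n}\big[1+L\gamma(A_i)\big]
\bigg\{|x_{2n}-y_{2n}|
+\sum_{i=j+1}^{2n}\Big[\frac{L^2\gamma(A_i)}{\beta_k}+|R_i(x_i)|\Big]\bigg\}
\le\eta_k,
\]
because the $A_i$ are disjoint subsets of $(0,T]$. This completes the
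induction.

For $r\le t$, let $i$ be the largest index with $t_i\le r$. Then
$v_k(r,t;\lambda)=v_k(t_i,t;\lambda)$. As $0\le x_{2i}\le2U\le k/2$, formula
\eqref{xv} shows that this value is within $4U^2/k$ of $x_{2i}$. Together
with \eqref{flat}, this yields
\[
|v_k(r,t;\lambda)-v(r,t;\lambda)|\le4U^2/k+\eta_k+L/\beta_k,
\]
which is the required estimate. The bounds for $v_k$ now follow from
Lemma~\ref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the mean value theorem,
\begin{equation}\label{exp}
|\ee^{-px}-\ee^{-qx}|\le\frac{|p-q|}{p\wedge q},
\qquad p,q>0,\ x\in[0,\infty].
\end{equation}
Fix $T$ and take $[a,b]=[1,2]$, so that $l\le1$. By \eqref{back}, \eqref{lip}
and Theorem~\ref{cum}, there are $\epsilon_k\to0$ such that, for large $k$,
$r\le t\le T$ and $\lambda=1,2$,
\[
v_k(r,t;\lambda)\ge l/2,\qquad
|v_k(r,t;\lambda)-\lambda|\le L\gamma(r,t]+\epsilon_k.
\]
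Writing $x=X_k(r)$ and using \eqref{lap} and \eqref{exp}, we obtain
\begin{align*}
\E\big[d(X_k(r),X_k(t))^2\,\big|\,\F^k_r\big]
&=\big(\ee^{-xv_k(r,t;2)}-\ee^{-2x}\big)
-2\ee^{-x}\big(\ee^{-xv_k(r,t;1)}-\ee^{-x}\big)\\
&\le6l^{-1}\big(L\gamma(r,t]+\epsilon_k\big).
\end{align*}
So $\{X_k\}$ is tight by Lemma~\ref{tight}.

Next let $0\le s_1<\cdots<s_N$ and $\lambda_1,\dots,\lambda_N>0$. Repeated
use of \eqref{lap} gives
\[
\E\exp\Big\{-\sum_{i=1}^N\lambda_iX_k(s_i)\Big\}=\E\,\ee^{-w_kX_k(0)},
\]
where
\[
w_k=v_k\big(0,s_1;\lambda_1+v_k(s_1,s_2;\lambda_2+\cdots
+v_k(s_{N-1},s_N;\lambda_N)\cdots)\big).
\]
The same identity holds for $X$, with a number $w>0$ formed from $v$ in the
same way. Theorem~\ref{cum} and the continuity of $v$ in $\lambda$ give
$w_k\to w$. By \eqref{exp} and the convergence of $X_k(0)$, it follows that
$\E\,\ee^{-w_kX_k(0)}\to\E\,\ee^{-wX(0)}$. Taking the $\lambda_i$ to be
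integers, we see that all mixed moments of the $[0,1]$-valued variables
$\ee^{-X_k(s)}$, $s\ge0$, converge to those of the $\ee^{-X(s)}$. Hence the
finite-dimensional distributions of $X_k$ converge to those of $X$. Together
with tightness, this proves the theorem.
\end{proof}

\section*{References}

{\small
\noindent Where an arXiv identifier is given, theorem numbers refer to the
arXiv version.

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item Bansaye, V., Kurtz, T.G. and Simatos, F. (2016). Tightness for
processes with fixed points of discontinuities and applications in varying
environment. \textit{Electron. Commun. Probab.} \textbf{21}. arXiv:1409.5215.

\item Bansaye, V. and Simatos, F. (2015). On the scaling limits of
Galton--Watson processes in varying environments. \textit{Electron. J.
Probab.} \textbf{20}, no.~75, 1--36.

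\item Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes:
Characterization and Convergence}. Wiley, New York.

\item Fang, R. and Li, Z. (2022). Construction of continuous-state branching
processes in varying environments. \textit{Ann. Appl. Probab.} \textbf{32},
3645--3673. arXiv:2002.09113.

\item Fang, R., Li, Z. and Liu, J. (2022). A scaling limit theorem for
Galton--Watson processes in varying environments. \textit{Tr. Mat. Inst.
Steklova} \textbf{316}, 145--168. arXiv:2204.06339.

\item Feller, W. (1951). Diffusion processes in genetics. In \textit{Proc.
Second Berkeley Symp. Math. Statist. Probab.}, 227--246.

\item Fern\'andez, F.J. and Tojo, F.A.F. (2020). Approximation of Stieltjes
ordinary differential equations. arXiv:2001.10957.

\item Gikhman, I.I. and Skorokhod, A.V. (1974). \textit{The Theory of
Stochastic Processes I}. Springer, Berlin.

\item Grimvall, A. (1974). On the convergence of sequences of branching
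processes. \textit{Ann. Probab.} \textbf{2}, 1027--1045.

\item Hairer, E., N{\o}rsett, S.P. and Wanner, G. (1993). \textit{Solving
Ordinary Differential Equations I}, 2nd ed. Springer, Berlin.

\item Kersting, G. (2020). A unifying approach to branching processes in a
varying environment. \textit{J. Appl. Probab.} \textbf{57}, 196--220.

\item Lamperti, J. (1967). The limit of a sequence of branching processes.
\textit{Z. Wahrsch. verw. Geb.} \textbf{7}, 271--288.

\item Lindvall, T. (1974). Almost sure convergence of branching processes in
varying and random environments. \textit{Ann. Probab.} \textbf{2}, 344--346.

\end{list}}

\end{document}
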